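\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{reglue}{Theorem \ref{thm:glue}}
\newtheorem*{relower}{Theorem \ref{thm:lower}}
\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}

\title{Polynomial Interaction Between Two Ordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In his 2018 ICM survey, Tardos asks whether forbidding two ordered graphs together can be more restrictive, by a power of the number of vertices, than forbidding either one alone. We show that it can. We construct ordered graphs $G$ and $H$ whose extremal numbers are both $\Omega(n^{3/2})$, while their joint extremal number is $O(n^{3/2-\varepsilon})$. The main step is an embedding theorem for dense $K_{2,2}$-free hosts, which puts vertices in a prescribed order even though they are uniquely determined by their neighbors.
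\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph with a linear order on its vertices, and a copy of one ordered graph in another must preserve this order. For a family $\mathcal H$ of ordered graphs, $\ex_<(n,\mathcal H)$ is the largest number of edges in an $n$-vertex ordered graph containing no member of $\mathcal H$. Pach and Tardos~\cite{PT} showed that the quadratic term of this function is determined by the interval chromatic numbers of the forbidden graphs. The hard case is that of graphs whose vertices split into two independent intervals. It is essentially the theory of forbidden $0$--$1$ matrices of F\"uredi and Hajnal~\cite{FH}.

How much can be gained by forbidding a second graph? We always have
\[\ex_<(n,\{G,H\})\le \min\{\ex_<(n,G),\ex_<(n,H)\},\]
and $G$ and $H$ are said to \emph{interact} if the two sides differ by more than a constant factor. Tardos~\cite{T05} studied interacting pairs of small forests, where the gaps are logarithmic or smaller. In his survey he asks for a much stronger interaction.

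\begin{question}[\cite{T18}]\label{q}
Are there ordered graphs $G$ and $H$, and a constant $\varepsilon>0$, such that
\[\ex_<(n,\{G,H\})=O\big(n^{-\varepsilon}\min\{\ex_<(n,G),\ex_<(n,H)\}\big)?\]
\end{question}

Examples from unordered extremal graph theory do not answer this question. Forbidding an unordered graph means forbidding all of its orderings, whereas here we may forbid only one. The difference can be polynomial: every even cycle has an ordering of interval chromatic number $2$ with extremal number $\Omega(n^{4/3})$~\cite{PT}, although the unordered exponents of long even cycles tend to $1$.

\subsection{Main results}

We answer Question~\ref{q} affirmatively.

\begin{theorem}\label{thm:main}
Let $G$ be the ordered complete bipartite graph with parts $\{1,2\}$ and $\{3,4\}$. For every $0<\delta<1/6$, there are a connected ordered graph $H$ and a constant $\varepsilon>0$ such that
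\[\ex_<(n,G)=\Omega(n^{3/2}),\qquad \ex_<(n,H)=\Omega(n^{5/3-\delta}),\qquad \ex_<(n,\{G,H\})=O(n^{3/2-\varepsilon}).\]
\end{theorem}

We work mostly with \emph{ordered bipartite graphs}. These have a linearly ordered set of \emph{rows} and a linearly ordered set of \emph{columns}, and every edge joins a row to a column. A copy must send rows to rows and columns to columns, preserving both orders. We call the graph being sought a \emph{pattern}, and write $\ex(n,\mathcal P)$ for the largest number of edges in an $n\times n$ host with no pattern from $\mathcal P$.

\begin{definition}
A pattern $P$ is \emph{subcritical} if there is an $\varepsilon>0$ such that, for all large $n$, every $K_{2,2}$-free host with at most $n$ rows, at most $n$ columns, and at least $n^{3/2-\varepsilon}$ edges contains $P$.
\end{definition}

A single column is subcritical, and exchanging rows with columns preserves subcriticality. We build larger examples by the following operation.

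\begin{definition}
Let $P$ be a pattern with $r\ge1$ columns, let $t,m\ge1$, and put $h=rm$. For $j\in[h]$, let $c(j)$ be the $\lceil j/m\rceil$th column of $P$. The pattern $P[t,m]$ consists of
\begin{itemize}
\item disjoint copies $P_1,\dots,P_t$ of $P$;
\item new columns $b_1,\dots,b_h$, called \emph{roots};
\item new rows $z_{j,i}$ for $j\in[h]$ and $i\in[t]$, called \emph{connectors}, where $z_{j,i}$ is adjacent to $b_j$ and to the copy of $c(j)$ in $P_i$.
\end{itemize}
The columns are ordered by listing those of $P_1,\dots,P_t$ and then $b_1,\dots,b_h$. The rows are ordered by listing those of $P_1,\dots,P_t$ and then the connectors, lexicographically in $(j,i)$.
\end{definition}

In a $K_{2,2}$-free host, a connector is determined by its two neighbors, so we cannot choose where it lands. In Section~\ref{sec:glue}, we show that the required order can nevertheless be achieved.

\begin{theorem}\label{thm:glue}
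If $P$ is subcritical, then so is $P[t,m]$, for all $t,m\ge1$.
\end{theorem}

Let $P_0$ be a single column, and let $\Phi_s$ be obtained from $P_0[s,s]$ by exchanging rows with columns. Thus $\Phi_s$ is an ordering of the $1$-subdivision of $K_{s,s}$. It has $2s$ rows and $s^2$ columns, and every column has two neighbors. In Section~\ref{sec:lower}, we show that a second application of the operation produces a pattern with large extremal number.

\begin{theorem}\label{thm:lower}
For every $0<\delta<1/6$, there are $s,m$ such that $F=\Phi_s[sm,m]$ satisfies $\ex(n,F)=\Omega(n^{5/3-\delta})$.
\end{theorem}

We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. Finally, in Section~\ref{sec:gaps}, we discuss the size of the gap.

\subsection{Additional related work}

The unordered counterpart of Question~\ref{q} belongs to the compactness conjecture of Erd\H{o}s and Simonovits~\cite{ES}. That conjecture was recently disproved, with a polynomial gap, for a finite family of connected bipartite graphs~\cite{OAI}. The same work gives a $2$-degenerate graph with extremal exponent above $3/2$, using a random sample of vertices from a high-dimensional host. We borrow this sampling idea for Theorem~\ref{thm:lower}, with a different host and analysis.

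For unordered subdivisions, bounds of the form $O(n^{3/2-\varepsilon})$ are due to Conlon and Lee~\cite{CL} and to Conlon, Janzer and Lee~\cite{CJL}. Like those proofs, ours exploits the density of the graph of pairs with a common neighbor. For ordered patterns with at most $t$ edges in each row, Janzer, Janzer, Magnan and Methuku~\cite{JJMM} proved the bound $n^{2-1/t+o(1)}$ conjectured by Methuku and Tomon~\cite{MT}. Both papers cut the host into intervals, as we do.

For acyclic patterns, Gishboliner and Li~\cite{GL} proved that the extremal number is always at most $n^{1+o(1)}$. Geneson and Pettie~\cite{GP} give a recent account of the growth rates known in that range.

\section{Spreading edges across intervals}

We first show that, in a dense $K_{2,2}$-free host, few edges belong to vertices with unusually many neighbors in one interval. This is the usual K\H{o}v\'ari--S\'os--Tur\'an count~\cite{KST}.

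\begin{lemma}\label{lem:clean}
Let $\lambda\ge1$, let $k\le\sqrt n$ be a positive integer, and let $M$ be a $K_{2,2}$-free $n\times n$ host with at least $n^{3/2}/\lambda$ edges. Cut each side into $k$ intervals of size at most $2n/k$. Then $M$ has a subgraph with at least $n^{3/2}/(2\lambda)$ edges in which every vertex has at most $32\lambda\sqrt n/k$ neighbors in each interval.
\end{lemma}

\begin{proof}
Put $\Delta=32\lambda\sqrt n/k\ge2$, and let $d_J(v)$ be the number of neighbors of $v$ in an interval $J$. Two vertices have at most one common neighbor, so
\[\sum_v d_J(v)(d_J(v)-1)\le |J|^2\le 4n^2/k^2.\]
Whenever $d_J(v)>\Delta$, delete all edges from $v$ to $J$. In that case $d_J(v)-1\ge\Delta/2$, so each $J$ accounts for at most $8n^2/(k^2\Delta)$ deletions. Over all $2k$ intervals, we delete at most $16n^2/(k\Delta)=n^{3/2}/(2\lambda)$ edges.
\end{proof}

We write $S<T$ if every element of $S$ precedes every element of $T$.

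\begin{lemma}\label{lem:split}
For every $h\ge1$ and $\eta>0$, there is an $\varepsilon>0$ such that the following holds for large $n$. Every $K_{2,2}$-free $n\times n$ host with at least $n^{3/2-\varepsilon}$ edges has column intervals $Y_0<\dots<Y_h$ and a set of at least $n^{1-\eta}$ rows, each with at least $n^{1/2-\eta}$ neighbors in every $Y_j$. The same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
Take $\varepsilon=\min\{\eta/(2h+5),1/5\}$, and pass to the subgraph given by Lemma~\ref{lem:clean} with $\lambda=n^\varepsilon$ and $k=\lceil256h\lambda^2\rceil$. Rows of degree at most $\sqrt n/(4\lambda)$ carry at most $n^{3/2}/(4\lambda)$ edges, and all degrees are at most $32\lambda\sqrt n$. Hence at least $n/(128\lamb^2)$ rows have degree greater than $\sqrt n/(4\lambda)$.

Each of these rows has at least $\sqrt n/(8\lambda k)$ neighbors in each of $h+1$ different intervals, since otherwise its degree would be at most
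\[h\cdot\frac{32\lambda\sqrt n}{k}+k\cdot\frac{\sqrt n}{8\lambda k}\le\frac{\sqrt n}{4\lambda}.\]
By the pigeonhole principle, the same $h+1$ intervals serve at least $n/(128\lambda^2k^{h+1})=\Omega(n^{1-(2h+4)\varepsilon})$ rows. As $\sqrt n/(8\lambda k)=\Omega(n^{1/2-3\varepsilon})$, the lemma follows.
\end{proof}

\section{Preserving subcriticality}\label{sec:glue}

We use intervals of two sizes. Coarse intervals separate the different groups of vertices in $P[t,m]$. Fine intervals assign to each copy of $P$, together with its connectors, a point of a high-dimensional grid. We will choose the roots so that these points are numerous enough for $t$ of them to lie on one diagonal.

\begin{reglue}
If $P$ is subcritical, then so is $P[t,m]$, for all $t,m\ge1$.
\end{reglue}

\begin{proof}
Let $P$ have $r$ columns, put $h=rm$, and let $\varepsilon_0\le1/2$ witness that $P$ is subcritical. Set
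\[\kappa=\frac{\varepsilon_0}{4h},\qquad \eta=\frac{\kappa}{10h}.\]
Let $\varepsilon_1$ be given by Lemma~\ref{lem:split} for $(h,\eta)$, and put $\eta'=\min\{\eta,\varepsilon_1/2\}$. Let $\varepsilon_2$ be given by the same lemma for $(h,\eta')$, and put $\varepsilon=\min\{\varepsilon_2,\eta\}/2$.

Let $n$ be large, and consider a $K_{2,2}$-free host with at least $n^{3/2-\varepsilon}$ edges and at most $n$ vertices on each side. Pad it with isolated vertices to make it $n\times n$; our embedding will not use them. Cut each side into $k=\lceil n^\kappa\rceil$ \emph{fine intervals} of size at most $2n/k$, numbered in increasing order. By Lemma~\ref{lem:clean}, we may pass to a subgraph with at least $n^{3/2-\varepsilon_2}$ edges in which every vertex has at most
\[\Delta:=n^{1/2+\eta}/k\]
neighbors in each fine interval.

Lemma~\ref{lem:split} gives column intervals $Y_0<\dots<Y_h$ and a set $X$ of at least $n^{1-\eta'}$ rows, each with at least $n^{1/2-\eta'}$ neighbors in every $Y_j$. The subgraph between $X$ and $Y_0$ has at least $n^{3/2-\varepsilon_1}$ edges, so we can apply the lemma to it with the sides exchanged. We obtain subsets $X_0<\dots<X_h$ of $X$ and a set $U\subseteq Y_0$ of at least $n^{1-\eta}$ columns, each with at least $n^{1/2-\eta}$ neighbors in every $X_j$. In particular:
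\begin{itemize}
\item[(a)] there are at least $n^{3/2-2\eta}$ edges between $X_0$ and $U$;
\item[(b)] for every $u\in U$ and $j\in[h]$, at least $n^{1-2\eta}$ columns of $Y_j$ have a common neighbor with $u$ in $X_j$.
\end{itemize}
For (b), note that distinct two-edge paths from $u$ to $Y_j$ have distinct endpoints, as the host is $K_{2,2}$-free.

A \emph{cell} is a pair $(I,J)$ consisting of a fine interval of rows and a fine interval of columns. We identify it with the subgraph between $I\cap X_0$ and $J\cap U$. Call a cell \emph{rich} if it contains $N:=k^h$ copies of $P$ with pairwise disjoint column sets.

\begin{claim}\label{clm:rich}
At least $k^2n^{-3\eta}/4$ cells are rich.
\end{claim}

\begin{proof}
By (a), the cells with at least $n^{3/2-2\eta}/(2k^2)$ edges together contain at least $n^{3/2-2\eta}/2$ edges. No cell has more than $2n\Delta/k=2n^{3/2+\eta}/k^2$ edges, so there are at least $k^2n^{-3\eta}/4$ such cells.

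In each of them, choose copies of $P$ greedily, deleting the columns used. The first $N$ copies cost at most $rN\Delta=O(n^{1/2+\eta+h\kappa})$ edges. This is $o(n^{3/2-2\eta}/k^2)$, because $(h+2)\kappa+3\eta<1$. Since $2\kappa+2\eta<\varepsilon_0$, at least $n^{3/2-\varepsilon_0}$ edges remain at every step, and so the next copy always exists.
\end{proof}

Fix $N$ such copies in every rich cell, viewing each as an embedding $\omega$ of $P$. Choose $b_1,\dots,b_h$ independently and uniformly from all $n$ columns. Say that $\omega$ is \emph{linked} if, for every $j\in[h]$, we have $b_j\in Y_j$ and the columns $\omega(c(j))$ and $b_j$ have a common neighbor $z_j(\omega)\in X_j$. This neighbor is unique. The \emph{label} of a linked copy is the vector in $[k]^h$ recording the fine intervals of $z_1(\omega),\dots,z_h(\omega)$.

\begin{claim}\label{clm:labels}
In each rich cell, the expected number of distinct labels is at least $2^{-h-1}k^hn^{-6h\eta}$.
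\end{claim}

\begin{proof}
Let $L$ be the number of linked copies in the cell, and let $Z$ be the number of their distinct labels. Let $W$ count ordered pairs of linked copies, possibly equal, that have the same label. By (b), we have $\E L\ge Nn^{-2h\eta}$.

To bound $\E W$, fix distinct copies $\omega,\omega'$ and an index $j$. The columns $u=\omega(c(j))$ and $u'=\omega'(c(j))$ are distinct. We count the columns $b$ that are adjacent to a neighbor $z$ of $u$ and a neighbor $z'$ of $u'$, with $z,z'$ in the same fine interval. There are at most $k\Delta^2$ such pairs with $z\ne z'$, and each allows at most one $b$. If $z=z'$, then this row is the unique common neighbor of $u$ and $u'$, and it allows at most $k\Delta$ choices of $b$. In total there are at most $2k\Delta^2=2n^{1+2\eta}/k$ choices.

The $b_j$ are independent, so $\omega$ and $\omega'$ are linked with the same label with probability at most $(2n^{2\eta}/k)^h$. Thus
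\[\E W\le N+N^2(2n^{2\eta}/k)^h\le 2^{h+1}Nn^{2h\eta}.\]
The Cauchy--Schwarz inequality gives $L\le\sqrt{ZW}$, and a second application gives $(\E L)^2\le\E Z\cdot\E W$. The claim follows.
\end{proof}

Assign to each linked copy the point of $[k]^{h+2}$ consisting of the two indices of its cell, followed by its label. By Claims~\ref{clm:rich} and~\ref{clm:labels}, some choice of $b_1,\dots,b_h$ produces at least $2^{-h-3}k^{h+2}n^{-(6h+3)\eta}$ distinct points.

Partition $[k]^{h+2}$ into maximal arithmetic progressions with difference $(1,\dots,1)$. Each begins at a point with some coordinate equal to $1$, so there are at most $(h+2)k^{h+1}$ of them. One progression therefore contains at least
\[\frac{k\,n^{-(6h+3)\eta}}{(h+2)2^{h+3}}\]
of our points. Since $\kappa>(6h+3)\eta$, this exceeds $t$ for large $n$.

We have found linked copies $\omega_1,\dots,\omega_t$ whose points strictly increase in every coordinate. By the first two coordinates, these copies are disjoint and appear in increasing order on both sides. By the other coordinates, $z_j(\omega_1)<\dots<z_j(\omega_t)$ for every $j$. The remaining order relations follow from $X_0<\dots<X_h$ and $Y_0<\dots<Y_h$. Hence the copies $\omega_i$, the columns $b_j$ and the rows $z_j(\omega_i)$ form a copy of $P[t,m]$.
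\end{proof}

\section{A host made of points and boxes}\label{sec:lower}

In our host, the rows will be random points of $[q]^D$ and the columns will be random boxes $A_1\times\dots\times A_D$. Two boxes can be joined by a connector only if they intersect in every coordinate. For one pair, this is very likely in any given coordinate. However, a box that must meet many roots pays almost as much as it would for one extra edge.

Fix $p\le1/2$ with $1/p$ an integer. Let $\mu_p$ be the distribution of a \emph{$p$-random} subset of $[q]$, which contains each element independently with probability $p$. For a family $\mathcal A$ of subsets of $[q]$, let $\mathcal A^*$ be the family of sets that meet every member of $\mathcal A$. We need a crude inequality for cross-intersecting families; see~\cite{EKL} for sharper results of this kind.

\begin{lemma}\label{lem:cross}
For every family $\mathcal A$ and every $s\ge1$, we have $(\mu_p(\mathcal A)+p)\,\mu_p(\mathcal A^*)^{1/s}\le(s+1)p$.
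\end{lemma}

\begin{proof}
Put $u=\mu_p(\mathcal A)$ and $\ell=1/p-1$. Take $\ell$ independent $p$-random sets, and let $B$ be the complement of their union. If $B\in\mathcal A^*$, then none of the $\ell$ sets belongs to $\mathcal A$. The set $B$ is $(1-p)^\ell$-random, and $(1-p)^\ell\ge1-\ell p=p$. Since $\mathcal A^*$ is closed under supersets,
\[\mu_p(\mathcal A^*)\le\Pr[B\in\mathcal A^*]\le(1-u)^\ell.\]
The expression in the lemma is thus at most $ue^{-u\ell/s}+p\le s/(e\ell)+p$. This is at most $(s+1)p$, because $\ell\ge1/(2p)$.
\end{proof}

We also need to know that conditioning on two typical elements has little effect.

\begin{lemma}\label{lem:typical}
Let $\mathcal A$ be any family, and let $A$ be $p$-random. All but at most $13q/p^4$ pairs $(x,y)\in[q]^2$ satisfy
\[\Pr[A\in\mathcal A\text{ and }x,y\in A]\le p^2(\mu_p(\mathcal A)+p).\]
\end{lemma}

\begin{proof}
Let $f$ be the indicator of $A\in\mathcal A$. Put $\chi_x=(\mathbf 1_{x\in A}-p)/\sqrt{p(1-p)}$, and write $f_x=\E f\chi_x$ and $f_{xy}=\E f\chi_x\chi_y$. The functions $\chi_x$ and $\chi_x\chi_y$ with $x<y$ are orthonormal, so $\sum_xf_x^2+\sum_{x<y}f_{xy}^2\le1$.

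With $\sigma=\sqrt{(1-p)/p}$, we have $\mathbf 1_{x\in A}/p=1+\sigma\chi_x$. Hence, for $x\ne y$,
\[g(x,y):=\Pr[A\in\mathcal A\mid x,y\in A]-\mu_p(\mathcal A)=\sigma f_x+\sigma f_y+\sigma^2f_{xy}.\]
As $1\le\sigma^2\le1/p$, it follows that $\sum_{x\ne y}g(x,y)^2\le3p^{-2}(2q+2)\le12q/p^2$. So at most $12q/p^4$ pairs have $g(x,y)>p$. A further $q$ pairs have $x=y$.
\end{proof}

\begin{relower}
For every $0<\delta<1/6$, there are $s,m$ such that $F=\Phi_s[sm,m]$ satisfies $\ex(n,F)=\Omega(n^{5/3-\delta})$.
\end{relower}

\begin{proof}
Put $\gamma=1/3+\delta$, and fix an integer $s>1/\delta$. Then $(1+3/s)/\gamma<3$, so we can choose $p$ small enough that
\begin{equation}\label{eq:p}
3sp^3\le p^{(1+3/s)/\gamma}.
\end{equation}
Set $q=13s^2p^{-3s^2-4}$, $m=2^q$ and $t=sm$, and let $F=\Phi_s[t,m]$. Let $V$ be the set of vertices of $F$ other than the connectors of this last operation. Thus $V$ consists of $t$ copies of $\Phi_s$, together with $m$ roots for each column of $\Phi_s$, and
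\[|V|=t(s^2+2s)+s^2m=s^2t(1+3/s).\]

We first study a single coordinate. Independently assign a uniform element of $[q]$ to each row in $V$, and a $p$-random subset of $[q]$ to each column in $V$. Call the assignment \emph{valid} if
\begin{itemize}
\item[(i)] for every edge of $F$ inside $V$, the row's element belongs to the column's set; and
\item[(ii)] for every connector, the sets of its two neighbors intersect.
\end{itemize}

\begin{claim}\label{clm:valid}
The assignment is valid with probability at most $(3sp^3)^{s^2t}$.
\end{claim}

\begin{proof}
Suppose the assignment is valid. For each column $c$ of $\Phi_s$, let $\mathcal A_c$ be the family of sets assigned to the $t$ copies of $c$. By (ii), the sets of the $m$ roots belonging to $c$ lie in $\mathcal A_c^*$. We take a union bound over the at most $2^{s^2m}$ choices of these families.

Fix the families, and consider one copy of $\Phi_s$. By Lemma~\ref{lem:typical}, the elements assigned to its rows form an exceptional pair for some column with probability at most $13s^2/(p^4q)=p^{3s^2}$. Given those elements, the columns are independent. So the probability that this copy satisfies (i), with the set of each $c$ lying in $\mathcal A_c$, is at most
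\[p^{3s^2}+\prod_cp^2(\mu_p(\mathcal A_c)+p)\le2\prod_cp^2(\mu_p(\mathcal A_c)+p).\]
The copies and the roots are all independent, and $m=t/s$. By Lemma~\ref{lem:cross}, each choice of families therefore contributes at most
\[2^t\prod_c\Big(p^2(\mu_p(\mathcal A_c)+p)\,\mu_p(\mathcal A_c^*)^{1/s}\Big)^t\le2^t\big((s+1)p^3\big)^{s^2t}.\]
Finally, $2^{s^2m+t}=2^{(s+1)t}\le2^{s^2t}$ and $2(s+1)\le3s$.
\end{proof}

Now let $D=\lceil\gamma\log n/\log(1/p)\rceil$, so that $pn^{-\gamma}\le p^D\le n^{-\gamma}$. Give each of $n$ rows a uniform point of $[q]^D$, and give each of $n$ columns a product of $D$ sets with distribution $\mu_p$. Make all choices independently. Join a row to a column if the point lies in the box. The expected number of edges is $n^2p^D\ge pn^{5/3-\delta}$.

A \emph{frame} is an injection of $V$ into the host, sending rows to rows and columns to columns, that gives a valid assignment in every coordinate. Every copy of $F$ restricts to a frame. By Claim~\ref{clm:valid} and~\eqref{eq:p}, the expected number of frames is at most
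\[\big(n^{1+3/s}(3sp^3)^D\big)^{s^2t}\le1.\]
For each frame, delete all edges at one of its vertices, at a cost of at most $n$ edges. As $F$ has no isolated vertex, the resulting host is $F$-free. Its expected number of edges is at least $pn^{5/3-\delta}-n$.
\end{proof}

\section{From patterns to ordered graphs}\label{sec:main}

It remains to apply the standard correspondence between the two settings~\cite{PT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be given by Theorem~\ref{thm:lower}, and let $H$ be the ordered graph obtained by placing all rows of $F$ before all columns. It is connected. The graph $G$ arises in the same way from $K_{2,2}$.

Turn an $n\times n$ host into an ordered graph on $2n$ vertices by the same rule. Every row of $F$ is the smaller endpoint of an edge of $H$, and every column is the larger endpoint of one. So a copy of $H$ must send rows to rows and columns to columns. This gives $\ex_<(2n,H)\ge\ex(n,F)=\Omega(n^{5/3-\delta})$. Likewise, $\ex_<(2n,G)\ge\ex(n,K_{2,2})=\Omega(n^{3/2})$ by~\cite{KST}. Adding an isolated vertex handles odd orders.

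By two applications of Theorem~\ref{thm:glue}, first $\Phi_s$ and then $F$ is subcritical. Thus $\ex(n,\{K_{2,2},F\})=O(n^{3/2-\varepsilon})$ for some $0<\varepsilon<1/2$. In an ordered graph avoiding $G$ and $H$, the edges between the first and second halves of the vertex set form a host avoiding $K_{2,2}$ and $F$. So $f(n)=\ex_<(n,\{G,H\})$ satisfies
\[f(n)\le f(\lfloor n/2\rfloor)+f(\lceil n/2\rceil)+O(n^{3/2-\varepsilon}).\]
Since $3/2-\varepsilon>1$, this gives $f(n)=O(n^{3/2-\varepsilon})$.
\end{proof}

\section{Possible larger gaps}\label{sec:gaps}

The constant $\varepsilon$ in Theorem~\ref{thm:main} is very small, and this is unavoidable for our patterns.

\begin{proposition}
If $t\ge m\ge2$, then $\ex(n,\{K_{2,2},P[t,m]\})=\Omega(n^{3/2-1/m})$.
\end{proposition}

\begin{proof}
The pattern $P[t,m]$ contains a $1$-subdivision of $K_{m,m}$ whose branch vertices are columns. In a $K_{2,2}$-free host, such a subdivision is determined by its branch vertices, so there are at most $n^{2m}$ of them. Start from a $K_{2,2}$-free host with $\Omega(n^{3/2})$ edges, and keep each edge independently with probability $n^{-1/m}$. Each subdivision has $2m^2$ edges, so the expected number that survive is at most $1$. Delete an edge from each survivor.
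\end{proof}

It would be interesting to determine the supremum of the exponents $\varepsilon$ attainable in Question~\ref{q}. One can also ask whether two ordered cycles can interact polynomially. Our construction does not address this, since it requires a pattern containing a large subdivided complete bipartite graph.

\end{document}
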